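\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
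\newcommand{\rH}{\mathrm{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}{\mathbf{vec}_{\Bbbk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Birepresentations of arbitrary finitary bicategories]{Simple transitive birepresentations\\ of arbitrary finitary bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple transitive birepresentations of an arbitrary finitary bicategory in terms of finite tensor categories, assuming no adjunctions. We show that the endomorphisms of any simple transitive birepresentation form a finite tensor category. In this way every idempotent two-sided cell determines a finite tensor category, up to Morita equivalence. A simple transitive birepresentation with that apex is given by an indecomposable exact module category, together with an algebra lying between two explicit finite-dimensional algebras. We also determine all simple finitary semigroup categories, which categorifies the theorems of Wedderburn and Rees.
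\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finitary $2$-categories were introduced by Mazorchuk and Miemietz in \cite{MM1} as a framework for the categorical actions occurring in representation theory. They play the role of finite-dimensional algebras, and the simple transitive $2$-representations of \cite{MM5} play the role of simple modules. This analogy leads to two basic problems: to classify the simple transitive $2$-representations of a finitary $2$-category, and to describe the simple finitary $2$-categories.

There is a rich theory when all $1$-morphisms have adjoints. For strongly regular fiat $2$-categories, versions of Schur's lemma and of the Artin--Wedderburn theorem were proved in \cite{MM3}. For general fiat $2$-categories one has the $H$-cell reduction of \cite{MMMZ} and the double centralizer theorem of \cite{MMMTZ1}, on which the classification for Soergel bimodules in \cite{MMMTZ2} is built. A recent survey is \cite{Mie}. The relation with finite tensor categories and their exact module categories is developed in \cite{St3}, \cite{CSZ} and \cite{DS}, always under a hypothesis on the existence of duals.

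Far less is known without adjoints. The apex of a simple transitive $2$-representation sends every object of the abelianization to a projective object, see \cite{KMMZ} and \cite[Theorem~3.1]{Zi}. The problem of describing all simple finitary $2$-categories is posed in \cite{MMZ1}, where they are embedded, usually not fully, in $2$-categories of $\Bbbk$-split bimodules. In \cite{St2}, simple transitivity is expressed as simplicity of a monoid in Tambara modules. Classification results concern particular families, such as projective bimodules \cite{MMZ2}, star algebras \cite{Zi}, \cite{St1}, and Nakayama algebras \cite{JS}. The birepresentations which Stroi\'nski constructed in \cite{St1} by means of weighted colimits show that the answer must have a different shape than in the fiat case.

Here we solve both problems with no assumption on adjoints. Our guide is the theory of finite semigroups. A semigroup is not assumed to have inverses, and yet each of its regular $\mathcal{J}$-classes contains a group. This group controls the structure of the class by the theorem of Rees \cite{Re}, and the simple modules by the theorem of Clifford, Munn and Ponizovski\u{\i}, see \cite{GMS}. We show that duals appear in the same way in every finitary bicategory $\cC$.

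\begin{thmA}[Theorem~\ref{Schur}]
For every simple transitive birepresentation $\bM$ of $\cC$, the category $\End_{\cC}(\bM)$ is a finite tensor category. In particular, it is abelian and rigid.
\end{thmA}

Our main result uses the tensor category obtained from a cell birepresentation. Recall that the apex of a simple transitive birepresentation is an idempotent two-sided cell.

\begin{thmB}[Theorem~\ref{Main}]
Let $\J$ be an idempotent two-sided cell of $\cC$, let $\cL\subseteq\J$ be a left cell, and let $\T=\End_{\cC}(\mathbf{C}_{\cL})$. Each indecomposable exact $\T$-module category $\N$ determines finite-dimensional algebras $B(\N)\subseteq B^{+}(\N)$. The equivalence classes of simple transitive birepresentations with apex $\J$ are in bijection with
\[
\coprod_{\N}\ \big\{\,\cC\text{-stable algebras }E\text{ with }B(\N)\subseteq E\subseteq B^{+}(\N)\,\big\}\big/\Aut(\N).
\]
Here $\N$ runs over equivalence classes, the groups $\Aut(\N)$ are finite, and the birepresentation given by $E$ is realized on the projective $E$-modules.
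\end{thmB}

The two algebras are given by formula \eqref{Formula}. They coincide when $\cC$ has adjoints, and also for the bicategories of \cite{MMZ2}. In general both parameters are needed. For a finite-dimensional Hopf algebra $H$, Example~\ref{Hopf} gives a semisimple monoidal category with only two simple objects for which $\T=H\text{-mod}$, and for which $E$ ranges over all algebras between a simple $H$-module algebra $A$ and the smash product $A\#H$. The case of star algebras is compared with \cite{St1} in Example~\ref{Star}.

The additive closure of $\J$ in a $\J$-simple bicategory is a \emph{semigroup category}, that is, a monoidal category without a unit. It is described by the following analogue of Rees' matrix construction.

\begin{thmC}[Theorem~\ref{ReesThm}]
A finitary semigroup category is simple if and only if it is equivalent to the category of projective objects of $\Rex_{\T}(\Y,\X)$, with the product $\Xi*\Xi'=\Xi\circ\iota\circ\Xi'$. Here $\T$ is a finite tensor category and $\iota\colon\X\to\Y$ is a nondegenerate functor of finite $\T$-module categories. The category $\T$ is unique up to Morita equivalence.
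\end{thmC}

The closest predecessors of Theorem~C are the results of \cite{MM3}, \cite{MMMTZ1} and \cite{St3} mentioned above, which assume adjoints, and the work of Davydov \cite{Da} and Militaru \cite{Mil} on the pentagon equation. The latter produces a Hopf algebra from a semisimple semigroup category with one simple object.

The proofs rest on Proposition~\ref{Key}, which says that subquotients of certain representable Tambara modules are representable. Its proof extends the Perron--Frobenius argument of \cite{KMMZ} and \cite{Zi} from objects to functors. The use of Tambara modules for non-rigid actions is taken from \cite{St2}, and the idea of constructing birepresentations as weighted colimits, in our case Kleisli objects, from \cite{St1}.

Section~\ref{s2} collects the preliminaries, and Section~\ref{s3} proves Theorem~A. In Section~\ref{s4} we identify exact module categories with a class of birepresentations which we call standard. Theorems~B and~C are proved in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} contains the examples.

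\section{Preliminaries}\label{s2}

\subsection{Notation}
The field $\Bbbk$ is algebraically closed, of any characteristic. All categories and functors are $\Bbbk$-linear, and $\vect$ denotes the category of finite-dimensional vector spaces.
\begin{itemize}
\item A category is \emph{finitary}, respectively \emph{finite}, if it is equivalent to $B$-proj, respectively $B$-mod, for a finite-dimensional algebra $B$. The radical of a finitary category is nilpotent, and it contains every ideal which has no nonzero identity morphism.
\item An object $X$ is an \emph{additive generator} if $\add X$ is the whole category. A functor is \emph{dominant} if every object of its codomain is a summand of an object of its image.
\item For a finitary category $\bM$, we write $[\bM]$ for the split Grothendieck group with real coefficients, with its basis of indecomposable objects. A vector or a linear form is \emph{positive} if all its coordinates are strictly positive.
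\item The \emph{abelianization} $\overline{\bM}$ is the finite category of functors $\bM^{\mathrm{op}}\to\vect$. We identify $\bM$ with the category $\proj\overline{\bM}$ of its projective objects, and extend functors defined on $\bM$ to right exact functors on $\overline{\bM}$.
\end{itemize}

\subsection{Finitary bicategories and their birepresentations}
A \emph{finitary bicategory} has finitely many objects, finitary morphism categories and bilinear composition. Passing to the direct sum of its morphism categories does not change its birepresentations, see \cite[Section~2.4]{MMMTZ1}. From now on, $\cC$ is therefore a finitary monoidal category, whose unit $\one$ may be decomposable, and a \emph{birepresentation} is a finitary left $\cC$-module category. We write $\F\G$ for the product and $\F X$ for the action, and treat both as strict.

Strong transformations $\Theta\colon\bP\to\bM$ are module functors with invertible structure morphisms $\F\Theta(X)\to\Theta(\F X)$, which we usually suppress. Together with modifications they form the category $\Hom_{\cC}(\bP,\bM)$. These are the morphism categories of the $2$-category $\cC$-afmod. In particular, $\End_{\cC}(\bM)$ is monoidal under composition.

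A nonzero birepresentation $\bM$ is \emph{transitive} if $\add\{\F X\mid \F\in\cC\}=\bM$ for all $X\neq0$. It is \emph{simple transitive} if its only $\cC$-stable ideals are $0$ and $\bM$, and this implies transitivity. A nonzero strong transformation is faithful if its domain is simple transitive, and dominant if its codomain is transitive.

Fix an additive generator $\V$ of $\cC$. If $\bM$ is transitive, then $\V$ acts on $[\bM]$ by a matrix with positive entries. By the Perron--Frobenius theorem, this matrix has a positive eigenvector $v_{\bM}$ and a positive left eigenvector $u_{\bM}$ with the same eigenvalue, and every non-negative eigenvector is a multiple of $v_{\bM}$.

We call a birepresentation $\bP$ \emph{positive} if $\V$ has a positive eigenvector in $[\bP]$. Transitive birepresentations are positive. So is the codomain of a dominant strong transformation with positive domain.

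\subsection{Cells and biideals}\label{Cells}
For indecomposable $\F,\G$, we write $\F\leq_{L}\G$ if $\G\in\add(\V\F)$, and $\F\leq_{J}\G$ if $\G\in\add(\V\F\V)$. The classes of these preorders are the \emph{left} and the \emph{two-sided cells}. Right cells are defined similarly. A two-sided cell $\J$ is \emph{idempotent} if some product of two elements of $\J$ has a summand in $\J$. Among the two-sided cells which do not annihilate a given transitive birepresentation there is a greatest one, the \emph{apex}, and it is idempotent, see \cite{CM}.

Fix an idempotent cell $\J$. To study transitive birepresentations with apex $\J$, we may divide $\cC$ by the identities of all $\F\not\leq_{J}\J$, so that $\J$ becomes the greatest cell. Then
\[
\cS:=\add\J
\]
is closed under left and right multiplication by $\cC$, and no smaller nonzero additively closed subcategory is. Since the product of $\cS$ is nonzero, it follows that $\cS\F\neq0$ and $\F\cS\neq0$ for all $\F\in\J$. The next fact is due to Kildetoft and Mazorchuk \cite{KM}.

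\begin{lemma}\label{Incomparable}
For every left cell $\cL\subseteq\J$, the category $\add\cL$ is a transitive subbirepresentation of $\cS$. The same holds for right cells and the right action.
\end{lemma}

\begin{proof}
The claim is that every left cell of $\J$ is maximal for $\leq_{L}$. Let $\cL$ be a maximal one. Let $v,u$ be the positive eigenvectors for $\add\cL$, with eigenvalue $\lambda$, and extend $u$ by zero to $[\cS]$. The vector $w=v\cdot[\V]\in[\cS]$ is positive and satisfies $\V w=\lambda w$. Write $w=w'+w''$, with $w'$ supported on $\cL$ and $w''$ on $\J\setminus\cL$. Then $u(\V w'')=\lambda u(w)-\lambda u(w')=0$, so no other left cell of $\J$ lies below $\cL$. Since every left cell lies below a maximal one, the claim follows.
\end{proof}

The \emph{cell birepresentation} $\mathbf{C}_{\cL}$ is the quotient of $\add\cL$ by the greatest stable ideal $\mathbf{I}_{\cL}$ contained in the radical. It is the unique simple transitive quotient of $\add\cL$, and its apex is $\J$. Part (b) of the next lemma is a variant of \cite[Lemma~2.4]{St1}.

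\begin{lemma}\label{Annihilator}
Let $\bM$ be simple transitive with apex $\J$.
\begin{enumerate}[(a)]
\item If $f$ is a nonzero morphism of $\bM$, then $\F f\neq0$ for some $\F\in\cS$.
\item Every ideal $\mathcal{K}\neq\cS$ of $\cS$ which is stable under left and right multiplication by $\cC$ annihilates $\bM$.
\item The annihilator of $\bM$ in $\cC$ depends only on $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms annihilated by $\cS$ form a stable ideal different from $\bM$. This gives (a).

In (b), the ideal $\mathcal{K}$ contains no nonzero identity, so it is nilpotent. The morphisms $\beta_{X}$, for $\beta\in\mathcal{K}$ and $X\in\bM$, generate a stable ideal of $\bM$. Suppose that it is nonzero. Then every identity can be written as $\id_{X}=\sum_{i}g_{i}(\beta_{i})_{X_{i}}f_{i}$ with $\beta_{i}\in\mathcal{K}$. For $\alpha\colon\F\to\G$ this gives
\[
\alpha_{X}=\sum_{i}(\G g_{i})\,(\alpha\circ_{h}\beta_{i})_{X_{i}}\,(\F f_{i}).
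\]
By induction, for every $n$ the ideal $\bM$ is generated by components of horizontal composites of $n$ elements of $\mathcal{K}$. By the interchange law these composites lie in $\mathcal{K}^{n}$, which vanishes for large $n$. This is a contradiction.

For (c), let $\alpha$ annihilate another simple transitive birepresentation $\bM'$ with apex $\J$. Apply (b) to the annihilator of $\bM'$ in $\cS$. It shows that $\F\alpha$ annihilates $\bM$ for all $\F\in\cS$, so $\alpha$ annihilates $\bM$ by (a).
\end{proof}

We say that $\cC$ is \emph{$\J$-simple} if $\J$ is the greatest cell and the annihilator in (c) is zero, cf.\ \cite{MM2}. Dividing by this annihilator affects neither the $2$-category of simple transitive birepresentations with apex $\J$ nor the cell birepresentations. Hence we may always assume that $\cC$ is $\J$-simple. By (b), the only ideals of $\cS$ which are stable on both sides are then $0$ and $\cS$.

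\subsection{Finite tensor categories}
A \emph{finite tensor category} $\T$ is a finite rigid monoidal category with simple unit. A \emph{finite module category} is a finite category with an action of $\T$ which is right exact in each variable. Such an action is exact in each variable, and every $t\in\T$ preserves projective objects. The module category is \emph{exact} if the projective objects of $\T$ send all objects to projective objects.

We write $\Rex_{\T}$ for categories of right exact module functors. For an algebra $A$ in $\T$, we write ${}_{A}\X$ and $\X_{A}$ for the left and the right $A$-modules in a left, respectively right, module category $\X$. We use the following results, and their mirror images.
\begin{enumerate}[(T1)]
\item A finite monoidal category with biexact product and simple unit, in which every object has a left dual, is rigid \cite[Proposition~4.2.10]{EGNO}.
\item Every finite left module category is equivalent to $\T_{A}$ for an algebra $A$ in $\T$. For every finite left module category $\X$, evaluation at $A$ is an equivalence $\Rex_{\T}(\T_{A},\X)\to{}_{A}\X$. See \cite[Sections~7.10, 7.11]{EGNO} and \cite{DSS}.
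\item If $\N={}_{A}\T$ is exact and indecomposable, then $\Rex_{\T}(\N,\N)\simeq{}_{A}\T_{A}$ is a finite tensor category, see \cite{EO} and \cite[Section~7.12]{EGNO}. The categories so obtained are called \emph{Morita equivalent} to $\T$. In particular, the algebra $A$ is simple, and the group $\Aut(\N)$ of isomorphism classes of module autoequivalences is finite.
\end{enumerate}

For every $s\neq0$ in $\T$, the evaluation morphisms give epimorphisms $s\otimes s'\to\one$ and $s''\otimes s\to\one$, where $s',s''$ are the two duals of $s$.

\begin{lemma}\label{Generator}
Let $X$ be a projective generator of a finite left module category $\X$, and let $g$ be a nonzero morphism of $\T$. Then $\id_{X}$ lies in the ideal of $\proj\X$ generated by $g\otimes X$.
\end{lemma}

\begin{proof}
Let $s$ be the image of $g$. The functor $-\otimes X$ is exact with projective values. Hence $g\otimes X$ is a split epimorphism onto $s\otimes X$ followed by a split monomorphism. Moreover, $X$ is a summand of $s\otimes(s'\otimes X)$, which lies in $\add(s\otimes X)$.
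\end{proof}

\subsection{Kleisli objects}\label{Kleisli}
Let $\bP$ be a birepresentation and let $A$ be an algebra in $\End_{\cC}(\bP)$. We denote by $\bP_{A}$ the idempotent completion of the Kleisli category of the monad $A$. It is a birepresentation, additively generated by objects $KX$, for $X\in\bP$, with
\[
\bP_{A}(KX,KY)=\bP(X,AY).
\]
The strong transformation $K\colon\bP\to\bP_{A}$ has a faithful right adjoint $U$ in $\cC$-afmod, and $UK=A$.

If $\Theta\colon\bP\to\bM$ carries a right action $\rho\colon\Theta A\to\Theta$, then it extends to $\bP_{A}$, by sending $f\colon X\to AY$ to $\rho_{Y}\circ\Theta(f)$. This gives the universal property of the Kleisli object, see \cite{Sr}:
\begin{equation}\label{KleisliUP}
-\circ K\colon\ \Hom_{\cC}(\bP_{A},\bM)\xrightarrow{\ \sim\ }\Hom_{\cC}(\bP,\bM)_{A}.
\end{equation}
If a dominant $\Theta\colon\bP\to\bM$ has a right adjoint $\Theta'$ in $\cC$-afmod, then its extension $\bP_{\Theta'\Theta}\to\bM$ is fully faithful and dominant, hence an equivalence.

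\section{Tambara modules and Schur's lemma}\label{s3}

In this section $\cC$ is any finitary monoidal category.

\subsection{Representable Tambara modules}
Let $\bP,\bM$ be birepresentations. Following \cite{Ta}, \cite{PS} and \cite{St2}, a \emph{Tambara module} from $\bP$ to $\bM$ is a bilinear functor $W\colon\bM^{\mathrm{op}}\times\bP\to\vect$ together with maps
\[
\tau_{\F}\colon W(Y,X)\to W(\F Y,\F X).
\]
These are natural in $X$ and $Y$, extranatural in $\F$, and satisfy $\tau_{\one}=\id$ and $\tau_{\G}\tau_{\F}=\tau_{\G\F}$.

Write $W(X)=W(-,X)\in\overline{\bM}$. The right exact extension of $\F$ to $\overline{\bM}$ is left adjoint to precomposition with $\F$. Hence the maps $\tau$ correspond to morphisms
\[
\sigma_{\F,X}\colon\F W(X)\to W(\F X),
\]
natural in $\F$ and $X$, which make $W$ a lax module functor $\bP\to\overline{\bM}$.

A strong transformation $\Theta\colon\bP\to\bM$ gives the Tambara module $h_{\Theta}=\bM(-,\Theta-)$. Modules isomorphic to some $h_{\Theta}$ are called \emph{representable}. Thus $W$ is representable if and only if all $W(X)$ are projective and all $\sigma_{\F,X}$ are invertible.

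More generally, $\Phi\colon\bM\to\bM'$ and $\Xi\colon\bP\to\bM'$ give a Tambara module $\bM'(\Phi-,\Xi-)$. By the Yoneda lemma, morphisms $h_{\Theta}\to\bM'(\Phi-,\Xi-)$ correspond to modifications $m\colon\Phi\Theta\to\Xi$, through the formula $f\mapsto m_{X}\circ\Phi(f)$. In particular, $\Theta\mapsto h_{\Theta}$ is fully faithful. Further, $\Phi$ has a right adjoint in $\cC$-afmod if and only if $\bM'(\Phi-,-)$ is representable.

\begin{lemma}\label{TambFinite}
The Tambara modules from $\bP$ to $\bM$ form a finite category.
\end{lemma}

\begin{proof}
Kernels and cokernels are formed pointwise. If $X_{0}\in\bP$ and $Y_{0}\in\bM$ are additive generators, then $W\mapsto W(Y_{0},X_{0})$ is an exact and faithful functor to $\vect$. It is represented by the free Tambara module
\[
(Y,X)\mapsto\int^{\F\in\cC}\bM(Y,\F Y_{0})\otimes_{\Bbbk}\bP(\F X_{0},X).
\]
This coend is finite-dimensional, being a quotient of the term with $\F=\V$.
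\end{proof}

\begin{proposition}\label{Key}
Let $\bP$ be positive and let $\bM$ be simple transitive. Then every submodule and every quotient of a representable Tambara module from $\bP$ to $\bM$ is representable.
\end{proposition}

\begin{proof}
Let $0\to W'\to h_{\Theta}\to W\to0$ be exact, with $\Theta\neq0$. Let $v\in[\bP]$ be positive with $\V v=\lambda v$. Then $\Theta v$ is a nonzero non-negative eigenvector in $[\bM]$, so $u=u_{\bM}$ also has the eigenvalue $\lambda$.

For $X\in\bP$, choose a minimal projective presentation in $\overline{\bM}$,
\[
Q_{1}(X)\xrightarrow{d_{X}}Q_{0}(X)\to W(X)\to0,
\]
and define a linear map $q\colon[\bP]\to[\bM]$ by $[X]\mapsto[Q_{0}(X)]$. The morphisms $\sigma$ of $h_{\Theta}$ are invertible, so those of $W$ are epimorphisms. We obtain an epimorphism
\begin{equation}\label{Cover}
\V Q_{0}(X)\to\V W(X)\xrightarrow{\sigma_{\V,X}}W(\V X).
\end{equation}
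Thus $Q_{0}(\V X)$ is a summand of $\V Q_{0}(X)$, and the matrix $\V q-q\V$ has non-negative entries. On the other hand,
\[
u(\V q-q\V)v=\lambda\,uqv-\lambda\,uqv=0.
\]
Since $u$ and $v$ are positive, $\V q=q\V$. Hence \eqref{Cover} is a projective cover. It annihilates $\V d_{X}$, so $\V d_{X}$ is a radical morphism, and therefore $\F d_{X}$ is radical for all $\F\in\cC$.

The morphisms $f$ of $\bM$ for which every $\F f$ is radical form a stable ideal contained in the radical. This ideal is zero, so $d_{X}=0$ and $W(X)=Q_{0}(X)$ is projective. Now $\sigma_{\V,X}$ is a projective cover of a projective object, hence invertible. By naturality in $\F$, all $\sigma_{\F,X}$ are invertible, and $W$ is representable.

Finally, the sequences $0\to W'(X)\to\Theta(X)\to W(X)\to0$ split. So $W'(X)$ is projective, the sequences stay exact when $\F$ is applied, and the morphisms $\sigma$ of $W'$ are invertible by the five lemma.
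\end{proof}

\begin{corollary}\label{Abelian}
If $\bP$ is positive and $\bM$ is simple transitive, then $\Hom_{\cC}(\bP,\bM)$ is a finite category. A short sequence in it is exact if and only if it is split exact at every object of $\bP$. In particular, composition is exact in both variables on such categories.
\end{corollary}

\begin{proof}
A full subcategory of $B$-mod closed under subquotients and finite direct sums is the module category of a quotient of $B$, and its inclusion is exact. Now apply Lemma~\ref{TambFinite} and Proposition~\ref{Key}.
\end{proof}

\subsection{Existence of adjoints}

\begin{theorem}\label{Adjoints}
Let $\bM_{1},\bM_{2}$ be simple transitive, with $\Hom_{\cC}(\bM_{2},\bM_{1})\neq0$. Then every strong transformation $\Phi\colon\bM_{1}\to\bM_{2}$ has a right adjoint in $\cC$-afmod.
\end{theorem}

\begin{proof}
We may assume that $\Phi\neq0$. Fix an additive generator $Z$ of $\bM_{2}$. For $i\in\{1,2\}$ and $Y\in\bM_{i}$, the functor
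\[
\Hom_{\cC}(\bM_{2},\bM_{i})\to\vect,\qquad\Theta\mapsto\bM_{i}(Y,\Theta Z),
\]
is an exact functor on a finite category. It is therefore represented by an object $I_{i}(Y)$, with a universal element $\eta_{Y}\colon Y\to I_{i}(Y)Z$. No proper subobject of $I_{i}(Y)$ contains $\eta_{Y}$, since by universality the inclusion of a subobject containing it has a section.

Let $\Psi\colon\bM_{i}\to\bM_{j}$ be a nonzero strong transformation. The element $\Psi(\eta_{Y})$ determines a modification
\[
\kappa_{Y}\colon I_{j}(\Psi Y)\to\Psi I_{i}(Y),\qquad(\kappa_{Y})_{Z}\circ\eta_{\Psi Y}=\Psi(\eta_{Y}).
\]
We claim that $\kappa_{Y}$ is an epimorphism. Let $\Xi$ be its image. The morphisms $f\colon Y'\to I_{i}(Y)X$ for which $\Psi(f)$ factors through $\Xi X$ form a Tambara submodule of $h_{I_{i}(Y)}$, which contains $\eta_{Y}$. By Proposition~\ref{Key} it comes from a subobject of $I_{i}(Y)$, so it is all of $h_{I_{i}(Y)}$. Taking $f$ to be the identity of $I_{i}(Y)X$ gives $\Xi X=\Psi I_{i}(Y)X$, as claimed.

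Put $v_{i}=v_{\bM_{i}}$. For $\Theta\colon\bM_{i}\to\bM_{j}$, define $d(\Theta)\geq0$ by $\Theta v_{i}=d(\Theta)v_{j}$. The function $d$ is multiplicative under composition, additive on exact sequences, and positive on nonzero objects. Define linear forms $\ell_{i}$ on $[\bM_{i}]$ by $\ell_{i}([Y])=d(I_{i}(Y))$. The claim gives
\begin{equation}\label{Inequality}
\ell_{j}([\Psi Y])\geq d(\Psi)\,\ell_{i}([Y]),
\end{equation}
with equality only if $\kappa_{Y}$ is invertible. Sum over the indecomposable $Y$, with the coordinates of $v_{i}$ as weights, and divide by $d(\Psi)$. The result is $\ell_{j}(v_{j})\geq\ell_{i}(v_{i})$. By hypothesis there are nonzero strong transformations in both directions, so $\ell_{1}(v_{1})=\ell_{2}(v_{2})$. Since the weights are positive, \eqref{Inequality} is always an equality, and all $\kappa_{Y}$ are invertible.

Now take $\Psi=\Phi$, and let $Y$ be an additive generator of $\bM_{1}$. As $\kappa_{Y}$ is invertible, every $f\in\bM_{2}(\Phi Y,Z)$ has the form $m_{Z}\circ\Phi(\eta_{Y})$ for a modification $m\colon\Phi I_{1}(Y)\to\id_{\bM_{2}}$. In other words, $f$ lies in the image of a morphism of Tambara modules $h_{I_{1}(Y)}\to\bM_{2}(\Phi-,-)$. Since $Y$ and $Z$ are additive generators, $\bM_{2}(\Phi-,-)$ is a quotient of a finite direct sum of copies of $h_{I_{1}(Y)}$. By Proposition~\ref{Key} it is representable.
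\end{proof}

\begin{theorem}\label{Schur}
If $\bM$ is simple transitive, then $\End_{\cC}(\bM)$ is a finite tensor category.
\end{theorem}

\begin{proof}
By Corollary~\ref{Abelian}, this category is finite and its product is biexact. The Tambara submodules of $h_{\id}$ are the stable ideals of $\bM$, so the unit is simple. Every object has a right adjoint by Theorem~\ref{Adjoints}, and (T1) gives rigidity.
\end{proof}

\section{Standard birepresentations}\label{s4}

From now on, $\J$ is an idempotent cell, $\cC$ is $\J$-simple and $\cS=\add\J$. All simple transitive birepresentations of $\cC$ are assumed to have apex $\J$.

\subsection{Lifting cell birepresentations}

\begin{definition}
A simple transitive birepresentation $\bL$ is \emph{standard} if there is a dominant strong transformation $\Lambda\colon\bL\to\cS$.
\end{definition}

A cell birepresentation is defined as a subquotient of $\cS$. To map it back to $\cS$, we apply Section~\ref{s3} to the two-sided action.

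\begin{proposition}\label{CellStandard}
For every left cell $\cL\subseteq\J$, the birepresentation $\mathbf{C}_{\cL}$ is standard.
\end{proposition}

\begin{proof}
Let $\boxtimes$ denote the additive and idempotent completion of the tensor product of $\Bbbk$-linear categories. It preserves finitary categories. Since $\Bbbk$ is algebraically closed, the indecomposable objects of such a product are the products of indecomposable objects. Let $\cC^{\mathrm{e}}=\cC\boxtimes\cC^{\mathrm{rev}}$, where $\cC^{\mathrm{rev}}$ has the reversed product. By Subsection~\ref{Cells}, $\cS$ is a simple transitive birepresentation of $\cC^{\mathrm{e}}$.

Choose a right cell $\mathcal{R}\subseteq\J$. By Lemma~\ref{Incomparable}, $\bP=\add\cL\boxtimes\add\mathcal{R}$ is a transitive birepresentation of $\cC^{\mathrm{e}}$. Consider the strong transformation
\[
\Theta\colon\bP\to\cS,\qquad\G\boxtimes\rH\mapsto\G\V\rH.
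\]
It is nonzero, because the summands of the objects $\G\V$, for $\G\in\cL$, exhaust $\J$, and $\cS\rH\neq0$.

Let $\mathbf{K}$ be the ideal of $\bP$ generated by the morphisms $f\boxtimes\id$ with $f\in\mathbf{I}_{\cL}$. It is stable and nilpotent. The composites $\Theta(k)\circ g$ with $k\in\mathbf{K}$ span a Tambara submodule $W$ of $h_{\Theta}$. If $W=h_{\Theta}$, then by iteration $h_{\Theta}$ is spanned by such composites with $k\in\mathbf{K}^{n}$, for every $n$. This is impossible, as $\Theta\neq0$.

By Proposition~\ref{Key}, we have $h_{\Theta}/W\cong h_{\Theta'}$ for a nonzero, hence dominant, strong transformation $\Theta'\colon\bP\to\cS$ of birepresentations of $\cC^{\mathrm{e}}$. By construction, $\Theta'$ annihilates $\mathbf{K}$. Let $\rH_{0}$ be an additive generator of $\add\mathcal{R}$. Then $\Theta'(-\boxtimes\rH_{0})\colon\add\cL\to\cS$ is a dominant strong transformation of birepresentations of $\cC$, and it annihilates $\mathbf{I}_{\cL}$.
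\end{proof}

\subsection{Exact module categories}
Fix a standard birepresentation $\bL$, a dominant $\Lambda\colon\bL\to\cS$ and an additive generator $Z$ of $\bL$. For a simple transitive $\bM$, put
\[
\T=\End_{\cC}(\bL),\qquad\N(\bM)=\Hom_{\cC}(\bL,\bM).
\]
By Section~\ref{s3}, $\T$ is a finite tensor category and $\N(\bM)$ is a finite right $\T$-module category. A strong transformation $\Phi\colon\bM\to\bM'$ induces the exact module functor $\N(\Phi)=\Phi\circ-$.

An object $X\in\bM$ defines strong transformations
\[
\iota(X)\colon\cS\to\bM,\quad\F\mapsto\F X,\qquad\text{and}\qquad\varepsilon(X)=\iota(X)\Lambda\colon\bL\to\bM.
\]
The functors $\iota$ and $\varepsilon$ are faithful, by Lemma~\ref{Annihilator}(a). The structure morphisms of $\Phi$ give natural isomorphisms
\begin{equation}\label{Commute}
\Phi\,\iota(X)\cong\iota(\Phi X),\qquad\Phi\,\varepsilon(X)\cong\varepsilon(\Phi X).
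\end{equation}

\begin{proposition}\label{Exact}
The module category $\N(\bM)$ is nonzero, exact and indecomposable. If $X$ is an additive generator of $\bM$, then $\varepsilon(X)$ is a projective generator of $\N(\bM)$.
\end{proposition}

\begin{proof}
The objects $\varepsilon(X)\in\N(\bM)$ and $p=\varepsilon(Z)\in\T$ are nonzero. Every nonzero $\Theta\in\N(\bM)$ is dominant, so \eqref{Commute} gives
\begin{equation}\label{Same}
\add(\Theta p)=\add\varepsilon(\Theta Z)=\add\varepsilon(X).
\end{equation}
Taking $\Theta$ projective shows that $\varepsilon(X)$ is projective. Any $\Theta$ is a quotient of $(\Theta p'')p$, where $p''$ is a dual of $p$. By \eqref{Same}, $\varepsilon(X)$ is thus a generator.

The case $\bM=\bL$ shows that $p$ is a projective generator of $\T$. Hence \eqref{Same} says that $\N(\bM)$ is exact. It also shows that every nonzero direct summand of the module category $\N(\bM)$ contains $\varepsilon(X)$, which proves indecomposability.
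\end{proof}

\begin{lemma}\label{Induced}
Let $A$ be a simple algebra in $\T$. Then $\bL_{A}$ is simple transitive and standard.
\end{lemma}

\begin{proof}
Let $\mathbf{I}$ be a stable ideal of $\bL_{A}$. The subspaces $\mathbf{I}(KX,KY)\subseteq\bL(X,AY)$ form a Tambara submodule of $h_{A}$. By Proposition~\ref{Key}, it equals $h_{A'}$ for a subobject $A'\subseteq A$ in $\T$.

Let $\mu$ be the multiplication of $A$. The Kleisli composite of $f$ and $g$ is $\mu\circ A(g)\circ f$. First take $f=\id_{AA'Y}$, and let $g$ be the inclusion $A'Y\to AY$, which lies in $\mathbf{I}$. This shows that $\mu(AA')\subseteq A'$. Next take $g=\id_{AY}$, and let $f$ be the inclusion $A'AY\to AAY$. This shows that $\mu(A'A)\subseteq A'$. So $A'$ is an ideal, and it is $0$ or $A$. Hence $\mathbf{I}$ is $0$ or $\bL_{A}$.

Since $U\colon\bL_{A}\to\bL$ is faithful and dominant, $\bL_{A}$ has apex $\J$ and $\Lambda U$ is dominant.
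\end{proof}

\begin{theorem}\label{Standard}
If $\bD$ is standard and $\bM$ is simple transitive, then the functor
\[
\N\colon\Hom_{\cC}(\bD,\bM)\to\Rex_{\T}(\N(\bD),\N(\bM))
\]
is an equivalence. The assignment $\bD\mapsto\N(\bD)$ is a biequivalence from standard birepresentations to indecomposable exact right $\T$-module categories. In particular, the Morita class of $\T$ depends only on $\J$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Exact}, applied to both $\bL$ and $\bD$, there are nonzero strong transformations between $\bL$ and $\bD$ in both directions. By Theorem~\ref{Adjoints} and Subsection~\ref{Kleisli}, we may therefore assume that $\bD=\bL_{A}$ for an algebra $A$ in $\T$.

The module functor $\N(U)\colon\N(\bL_{A})\to\T$ is exact and faithful, and has the left adjoint $\N(K)$. By Beck's theorem it induces an equivalence
\begin{equation}\label{Modules}
\N(\bL_{A})\simeq{}_{A}\T,\qquad K\mapsto A.
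\end{equation}
By (T2), evaluation at $K$ identifies $\Rex_{\T}(\N(\bL_{A}),\N(\bM))$ with $\N(\bM)_{A}$. Its composite with $\N$ is the equivalence \eqref{KleisliUP}. This proves the first claim.

By (T2) and (T3), every indecomposable exact right module category is equivalent to ${}_{A}\T$ for a simple algebra $A$. By Lemma~\ref{Induced} and \eqref{Modules}, it is the image of the standard birepresentation $\bL_{A}$. The last claim follows from the case $\bM=\bD$.
\end{proof}

We write $\bD(\N)$ for the standard birepresentation corresponding to $\N$.

\section{Simple transitive birepresentations}\label{s5}

It remains to find all simple transitive $\bM$ with a given module category $\N(\bM)$.

\subsection{Intermediate categories}
Let $\bM$ be simple transitive. Let $\bM^{+}$ be the category with the same objects as $\bM$, whose morphisms $X\to Y$ are the modifications $\iota(X)\to\iota(Y)$. Explicitly, a morphism is a family
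\[
f=(f_{\F}\colon\F X\to\F Y)_{\F\in\cS},\quad\text{natural in $\F$, with $f_{\G\F}=\G f_{\F}$ for all $\G\in\cC$.}
\]
Such a family is determined by its component at an additive generator of $\cS$, so these spaces are finite-dimensional. We regard $\bM$ as a subcategory of $\bM^{+}$ through the faithful functor $\iota$.

The action of $\cC$ extends to $\bM^{+}$ by $(\G f)_{\F}=f_{\F\G}$. Indeed, for a morphism $\alpha$ of $\cC$, the components $\alpha_{X}$ are natural on $\bM^{+}$ because every $f$ is natural with respect to $\F\alpha$. For $\F,\rH\in\cS$ we have $(\F f)_{\rH}=f_{\rH\F}=\rH f_{\F}$, so that
\begin{equation}\label{Absorb}
\F f=f_{\F}\in\bM(\F X,\F Y)\qquad\text{for all $\F\in\cS$ and $f\in\bM^{+}(X,Y)$.}
\end{equation}

\begin{definition}
An \emph{intermediate category} of $\bM$ is a $\cC$-stable linear subcategory $\bE$ with $\bM\subseteq\bE\subseteq\bM^{+}$. We denote the set of these by $\Int(\bM)$, and the idempotent completion of $\bE$ by $\widehat{\bE}$.

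A strong transformation $\Phi\colon\bM\to\bM'$ of simple transitive birepresentations is an \emph{isogeny} if $\N(\Phi)$ is an equivalence. Two isogenies $\Phi_{1},\Phi_{2}$ with domain $\bM$ are \emph{equivalent} if $\Phi_{2}\cong\Gamma\Phi_{1}$ for an equivalence $\Gamma$ of their codomains.
\end{definition}

\begin{lemma}\label{Isogeny}
A nonzero strong transformation $\Phi\colon\bM\to\bM'$ of simple transitive birepresentations is an isogeny if and only if
\begin{equation}\label{Criterion}
\F f\in\Phi\big(\bM(\F X,\F Y)\big)\qquad\text{for all $\F\in\cS$ and all $f\colon\Phi X\to\Phi Y$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be an isogeny. By \eqref{Commute}, $\varepsilon(f)$ is a modification $\Phi\varepsilon(X)\to\Phi\varepsilon(Y)$, so it lies in the image of $\N(\Phi)$. Its component at $Z$ is $\Lambda(Z)f$. Thus \eqref{Criterion} holds for the additive generator $\F=\Lambda(Z)$ of $\cS$, and by naturality for all $\F\in\cS$.

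Conversely, assume \eqref{Criterion}. Let $\Theta,\Theta'\in\N(\bM)$, and let $m\colon\Phi\Theta\to\Phi\Theta'$ be a modification. For $\F\in\cS$, the component $m_{\F Z}=\F m_{Z}$ lies in the image of $\Phi$. Every object of $\bL$ is a summand of such an $\F Z$, so all components of $m$ lie in the image of $\Phi$. As $\Phi$ is faithful, their preimages form a modification $\Theta\to\Theta'$. So the exact functor $\N(\Phi)$ is fully faithful. By \eqref{Commute} and Proposition~\ref{Exact}, its essential image contains a projective generator. Hence it is an equivalence.
\end{proof}

\begin{proposition}\label{Fibre}
For $\bE\in\Int(\bM)$, the birepresentation $\widehat{\bE}$ is simple transitive, and the inclusion $\bM\to\widehat{\bE}$ is an isogeny. This gives a bijection from $\Int(\bM)$ to the set of equivalence classes of isogenies with domain $\bM$.
\end{proposition}

\begin{proof}
The category $\widehat{\bE}$ has finite-dimensional morphism spaces and an additive generator, so it is finitary. A nonzero stable ideal contains a nonzero morphism $f$ of $\bE$. By \eqref{Absorb} it contains all $f_{\F}$, so it meets $\bM$ nontrivially. Hence it contains all identities, and $\widehat{\bE}$ is simple transitive. Its apex is $\J$, since $\cS$ acts nontrivially. By \eqref{Absorb} and Lemma~\ref{Isogeny}, the inclusion is an isogeny.

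Let $\Phi\colon\bM\to\bM'$ be an isogeny. It is faithful, so \eqref{Criterion} allows us to define
\[
\bM'(\Phi X,\Phi Y)\to\bM^{+}(X,Y),\qquad f\mapsto f^{+}=\big(\Phi^{-1}(\F f)\big)_{\F\in\cS}.
\]
These maps are injective by Lemma~\ref{Annihilator}(a). They respect composition and the action of $\cC$, and $\Phi(g)^{+}=g$ for $g$ in $\bM$. Hence their images form an intermediate category $\bE_{\Phi}$. Their inverses extend $\Phi$ to a fully faithful strong transformation $\widehat{\bE}_{\Phi}\to\bM'$, which is an equivalence because $\Phi$ is dominant. Thus $\Phi$ is equivalent to the inclusion $\bM\to\widehat{\bE}_{\Phi}$.

The category $\bE_{\Phi}$ does not change when $\Phi$ is composed with an equivalence or replaced by an isomorphic strong transformation. If $\Phi$ is the inclusion $\bM\to\widehat{\bE}$, then $\bE_{\Phi}=\bE$ by \eqref{Absorb}. So the two constructions are mutually inverse.
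\end{proof}

\subsection{The classification}
By Theorem~\ref{Standard}, the finite group $\Aut(\N)$ is also the group of isomorphism classes of autoequivalences of $\bD(\N)$. It acts on the classes of isogenies with domain $\bD(\N)$ by precomposition, and hence on $\Int(\bD(\N))$. Explicitly, an autoequivalence $\Gamma$ extends to $\bD(\N)^{+}$ by $(f_{\F})\mapsto(\Gamma f_{\F})$, and sends $\bE$ to its preimage under this extension.

\begin{theorem}\label{Main}
The map
\begin{align*}
\coprod_{\N}\Int(\bD(\N))/\Aut(\N)&\longrightarrow\left\{\begin{gathered}\text{simple transitive birepresentations}\\ \text{of $\cC$ with apex $\J$}\end{gathered}\right\}\Big/\simeq\\
\bE&\longmapsto\widehat{\bE}
\end{align*}
is a bijection. Here $\N$ runs over the equivalence classes of indecomposable exact right $\T$-module categories.
\end{theorem}

\begin{proof}
The map is well defined by Proposition~\ref{Fibre}. Let $\bM$ be simple transitive. By Proposition~\ref{Exact}, $\N=\N(\bM)$ is exact and indecomposable. By Theorem~\ref{Standard}, an equivalence $\N(\bD(\N))\to\N(\bM)$ comes from a strong transformation $\bD(\N)\to\bM$, which is then an isogeny. So $\bM$ lies in the image, by Proposition~\ref{Fibre}.

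Now let $\Phi_{i}\colon\bD(\N_{i})\to\bM$, for $i=1,2$, be isogenies with the same codomain. Then $\N_{1}\simeq\N(\bM)\simeq\N_{2}$, so we may assume that $\N_{1}=\N_{2}=\N$. By Theorem~\ref{Standard}, the autoequivalence $\N(\Phi_{1})^{-1}\N(\Phi_{2})$ is isomorphic to $\N(\Gamma)$ for an autoequivalence $\Gamma$ of $\bD(\N)$. The same theorem gives $\Phi_{1}\Gamma\cong\Phi_{2}$. Hence $\bE_{\Phi_{1}}$ and $\bE_{\Phi_{2}}$ lie in one orbit, which proves injectivity.
\end{proof}

To obtain Theorem~B, take $\bL=\mathbf{C}_{\cL}$, as we may by Proposition~\ref{CellStandard}. Write $\N={}_{A}\T$, so that $\bD(\N)=\bL_{A}$. Let $B(\N)$ and $B^{+}(\N)$ be the endomorphism algebras of the additive generator $KZ$ in $\bL_{A}$ and in $(\bL_{A})^{+}$. By \eqref{Commute} and the adjunction between $K$ and $U$,
\begin{equation}\label{Formula}
B(\N)=\bL(Z,AZ),\qquad B^{+}(\N)=\bL^{+}(Z,AZ).
\end{equation}
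The linear subcategories between $\bL_{A}$ and $(\bL_{A})^{+}$ correspond to the algebras $E$ with $B(\N)\subseteq E\subseteq B^{+}(\N)$. We call $E$ \emph{$\cC$-stable} if its subcategory is. By \eqref{Absorb}, stability under $\cS$ is automatic, and so is stability under the summands of the unit. Thus, if the bicategory consists only of $\J$ and identities, every algebra in this interval is allowed.

\begin{corollary}\label{Saturated}
All simple transitive birepresentations with apex $\J$ are standard if and only if $\bL^{+}=\bL$. In that case their $2$-category is biequivalent to that of indecomposable exact $\T$-module categories.

This holds if there is a morphism $\alpha\colon\F\to\one$ with $\F\in\cS$, such that $\alpha_{X}$ is a split epimorphism for all $X\in\bL$. In particular, it holds if all elements of $\J$ have right adjoints in $\cC$.
\end{corollary}

\begin{proof}
If $\bL^{+}=\bL$, then $B^{+}(\N)=B(\N)$ for all $\N$, by \eqref{Formula}. Theorems~\ref{Main} and~\ref{Standard} then apply. Conversely, if the completion of $\bL^{+}$ is standard, then the isogeny from $\bL$ to it is an equivalence by Theorem~\ref{Standard}, and $\bL^{+}=\bL$.

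Given $\alpha$, let $s$ be a section of $\alpha_{X}$ and let $f\in\bL^{+}(X,Y)$. By naturality of $\alpha$ and \eqref{Absorb}, the morphism $f=f\alpha_{X}s=\alpha_{Y}f_{\F}s$ lies in $\bL$.

Finally, let $\G$ be an additive generator of $\cS$ with right adjoint $\G^{*}$. Then $\G\G^{*}\in\cS$. The counit $\G\G^{*}\to\one$ is a split epimorphism at the additive generator $\G Z$ of $\bL$, and hence at all objects.
\end{proof}

\section{Simple finitary semigroup categories}\label{s6}

A finitary semigroup category is \emph{simple} if its product is nonzero and its only ideals stable under left and right multiplication are zero and the whole category.

Let $\cS$ be simple, and let $\cS^{1}=\vect\times\cS$ be the monoidal category obtained by adjoining a unit. The indecomposable objects of $\cS$ form one idempotent cell $\J$ of $\cS^{1}$, and $\cS^{1}$ is $\J$-simple. So Sections~\ref{s4} and~\ref{s5} apply to $\cS^{1}$.

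\begin{definition}
Let $\T$ be a finite tensor category, and let $\X,\Y$ be nonzero finite left $\T$-module categories. A right exact module functor $\iota\colon\X\to\Y$ is \emph{nondegenerate} if
\begin{enumerate}[(R1)]
\item $\iota$ is faithful on $\proj\X$;
\item every object of $\Y$ is a subquotient of $\iota(X)$ for some $X\in\proj\X$.
\end{enumerate}
We write $\Rees(\iota)$ for the category $\proj\Rex_{\T}(\Y,\X)$ with the product $\Xi*\Xi'=\Xi\iota\Xi'$.
\end{definition}

\begin{proposition}\label{ReesSimple}
If $\iota$ is nondegenerate, then $\Rees(\iota)$ is a simple finitary semigroup category. Under $\Xi\cdot X=\Xi\iota(X)$, the category $\bL=\proj\X$ is a standard birepresentation of $\cC=\Rees(\iota)^{1}$. The action of $\T$ gives a monoidal equivalence $\T\to\End_{\cC}(\bL)$.
\end{proposition}

\begin{proof}
By (T2), we may assume that $\Y=\T_{R}$. Let $\omega\colon\Y\to\T$ be the forgetful functor, and let $Z$ be a projective generator of $\X$. For $X\in\bL$, put $\Lambda(X)=\omega(-)\otimes X$. Under $\Rex_{\T}(\Y,\X)\simeq{}_{R}\X$, this functor corresponds to the free module $R\otimes X$. Hence $\Rees(\iota)=\add\Lambda(Z)$. In particular, it is finitary, and its objects are exact functors with projective values. Since $\Xi\iota$ is a module functor, we have
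\begin{equation}\label{Sandwich}
\Xi*\Lambda(X)\cong\Lambda(\Xi\cdot X).
\end{equation}
So $\Rees(\iota)$ is closed under the product, it acts on $\bL$, and $\Lambda$ is a dominant strong transformation.

Let $f$ be a nonzero morphism of $\bL$. Then $\omega\iota(f)\neq0$ by (R1), and $\Lambda(Z)\cdot f=\omega\iota(f)\otimes Z$. By Lemma~\ref{Generator}, this morphism generates $\bL$ as an ideal. Thus $\bL$ is simple transitive.

Let $\alpha$ be a nonzero morphism of $\Rees(\iota)$. It is a natural transformation of exact functors, so (R2) implies that $f=\alpha_{\iota(Z)}$ is nonzero. By \eqref{Sandwich}, the morphism $\Lambda(Z)*\alpha*\Lambda(Z)$ is isomorphic to $\Lambda(\Lambda(Z)\cdot f)$. The ideal it generates therefore contains $\id_{\Lambda(Z)}$. Thus $\Rees(\iota)$ is simple, and $\bL$ is standard.

For $t\in\T$, the functor $t\otimes-$ is a strong endotransformation of $\bL$, since all $\Xi\iota$ are $\T$-module functors. This gives an exact monoidal functor $\T\to\End_{\cC}(\bL)$, which is faithful by Lemma~\ref{Generator}. It sends $p=\omega\iota(Z)\neq0$ to $\Lambda(-)\cdot Z=\varepsilon(Z)$, which is a projective generator by Proposition~\ref{Exact}. It therefore suffices to prove that this functor is full.

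Let $\theta\colon t\otimes-\to t'\otimes-$ be a modification, and view $\omega\iota(\theta_{Z})$ as a morphism $g\colon t\otimes p\to t'\otimes p$. Compatibility of $\theta$ with the action of $\Lambda(Y)$ on $Z$ says that $\theta_{p\otimes Y}=g\otimes Y$, for all $Y\in\bL$. Choose an epimorphism $e\colon p\otimes p'\to\one$, and put $g'=(t'\otimes e)(g\otimes p')$. Naturality of $\theta$ with respect to $e\otimes Y$ gives
\[
\theta_{Y}\circ(t\otimes e\otimes Y)=g'\otimes Y.
\]
By faithfulness, $g'$ annihilates the kernel of the epimorphism $t\otimes e$. Hence $g'=g_{0}(t\otimes e)$ for some $g_{0}\colon t\to t'$, and $\theta=g_{0}\otimes-$.
\end{proof}

For the converse we return to the setting of Section~\ref{s4}. Since $\Lambda$ is dominant, $\cS$ is a positive birepresentation. By Corollary~\ref{Abelian},
\[
\X=\overline{\bL}\qquad\text{and}\qquad\Y=\Hom_{\cC}(\cS,\bL)
\]
are finite left module categories over $\T=\End_{\cC}(\bL)$. By \eqref{Commute}, the functor $\iota\colon\bL\to\Y$ extends to a right exact module functor $\iota\colon\X\to\Y$.

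\begin{lemma}\label{LambdaAdjoint}
The strong transformation $\Lambda$ has a right adjoint $U$ in $\cC$-afmod, and $U$ is a subobject of $\iota(Y)$ for some $Y\in\bL$.
\end{lemma}

\begin{proof}
Let $p=\iota(Z)\Lambda\in\T$, and let $p^{*}\in\T$ be its right adjoint. Since $\cC$ is $\J$-simple, the functor $\iota(Z)\colon\cS\to\bL$ is faithful. It induces a monomorphism of Tambara modules from $\cS$ to $\bL$,
\[
\cS(\Lambda-,-)\hookrightarrow\bL(p-,\iota(Z)-)\cong h_{p^{*}\iota(Z)}\cong h_{\iota(p^{*}Z)}.
\]
By Proposition~\ref{Key}, $\cS(\Lambda-,-)$ is represented by a subobject of $\iota(p^{*}Z)$.
\end{proof}

\begin{theorem}\label{ReesThm}
Let $\cC$ be $\J$-simple and let $\bL$ be standard. Then $\iota\colon\X\to\Y$ is nondegenerate, and
\[
\mathrm{ev}\colon\cS\to\Rees(\iota),\qquad\mathrm{ev}(\F)(\Theta)=\Theta(\F),
\]
is an equivalence of semigroup categories.

Consequently, the simple finitary semigroup categories are, up to equivalence, exactly the categories $\Rees(\iota)$ with $\iota$ nondegenerate. The Morita class of $\T$ is determined by $\Rees(\iota)$.
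\end{theorem}

\begin{proof}
Consider the algebra $R=U\Lambda$ in $\T$. By Subsection~\ref{Kleisli}, $\cS\simeq\bL_{R}$. By \eqref{KleisliUP}, the functor $\Theta\mapsto\Theta\Lambda$ is an equivalence of module categories $\Y\to\T_{R}$, which sends $U$ to $R$. Every $R$-module is a quotient of a free one. So every object of $\Y$ is a quotient of some $tU$, and $tU\subseteq t\iota(Y)\cong\iota(tY)$ by Lemma~\ref{LambdaAdjoint}. This proves (R2), while (R1) is Lemma~\ref{Annihilator}(a).

Each $\mathrm{ev}(\F)$ is an exact module functor $\Y\to\X$. By (T2), evaluation at $U$ is an equivalence $\Rex_{\T}(\Y,\X)\to{}_{R}\X$. Its composite with $\mathrm{ev}$ is the comparison functor $\F\mapsto U\F$ of the adjunction between $\Lambda$ and $U$. This functor sends $\Lambda(X)$ to the free module $RX$, and is fully faithful on the objects $\Lambda(X)$. Since $\Lambda$ is dominant, it is an equivalence from $\cS$ to $\add(RZ)=\proj({}_{R}\X)$.

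The structure morphisms of $\Theta\in\Y$ give isomorphisms
\[
\big(\mathrm{ev}(\F)*\mathrm{ev}(\G)\big)(\Theta)=\iota(\Theta(\G))(\F)=\F\,\Theta(\G)\xrightarrow{\ \sim\ }\Theta(\F\G)=\mathrm{ev}(\F\G)(\Theta),
\]
natural in $\F$, $\G$ and $\Theta$. They are morphisms of $\T$-module functors, by the definition of the structure morphisms of a composite $t\Theta$. Their associativity is the coherence axiom for $\Theta$. Thus $\mathrm{ev}$ is an equivalence of semigroup categories.

For the last part, apply this to $\cC=\cS^{1}$ and a cell birepresentation, and use Proposition~\ref{ReesSimple} for the converse. By that proposition, $\T$ is always the endomorphism category of a standard birepresentation of $\Rees(\iota)^{1}$. Its Morita class is therefore unique, by Theorem~\ref{Standard}.
\end{proof}

\section{Examples}\label{s7}

\begin{example}\label{Hopf}
Let $H$ be a finite-dimensional Hopf algebra and let $\T=H\text{-mod}$. Let $\Y=\T$, and let $\T$ act on $\X=\vect$ through the forgetful functor. The left adjoint $\iota=H\otimes_{\Bbbk}-$ of the forgetful functor is a nondegenerate module functor. As a category, $\Rees(\iota)\simeq\vect$. Hence $\cC=\Rees(\iota)^{1}$ is semisimple, with two simple objects $\one$ and $\F$, and
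\[
\F\F\cong\F^{\oplus\dim H}.
\]
There are no nonzero morphisms between $\one$ and $\F$, so $\F$ has no adjoint. Nevertheless, the standard birepresentation $\bL=\vect$ has endomorphism category $H$-mod, by Proposition~\ref{ReesSimple}. Thus the Grothendieck ring of $\cC$ records only the dimension of $H$, while the associator records its tensor category of modules.

Let $A$ be an $H$-module algebra which is simple in $\T$. Since $\Lambda\colon\bL\to\cS$ is an equivalence, the morphisms of $(\bL_{A})^{+}$ can be computed in $\N(\bL_{A})\simeq{}_{A}\T=A\#H\text{-mod}$. There $\varepsilon(K\Bbbk)$ is the regular module $A\otimes H$. Hence the inclusion $B(\N)\subseteq B^{+}(\N)$ is the opposite of $A\subseteq A\#H$.

By Theorem~\ref{Main}, the simple transitive birepresentations with apex $\{\F\}$ are realized on the categories $E$-proj, for all such $A$ and all algebras $E$ with $A\subseteq E\subseteq A\#H$. Already for $A=\Bbbk$, every subalgebra of $H$ occurs.
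\end{example}

\begin{example}\label{Star}
Let $B$ be a finite-dimensional algebra, and let $e\in B$ be an idempotent such that the right module $eB$ is faithful. Let $\cC=\add\{B,\,B\otimes_{\Bbbk}eB\}$, with the product $\otimes_{B}$, and let $\cS=\add(B\otimes_{\Bbbk}eB)$. Then $\cC$ acts faithfully on $\bL=B\text{-proj}$. This birepresentation is simple transitive, and it is standard by means of $\Lambda(X)=X\otimes_{\Bbbk}eB$.

The strong transformation $\varepsilon(X)$ is a direct sum of $\dim eX$ copies of the identity. Hence $\T\simeq\vect$, by Proposition~\ref{Exact}. On the image of $\Lambda$, the components of a morphism in $\bL^{+}(X,Y)$ therefore have the form $\id\otimes\varphi$, for one linear map $\varphi\colon eX\to eY$. Naturality says that $\varphi$ is $eBe$-linear, so
\[
\bL^{+}(X,Y)=\Hom_{eBe}(eX,eY).
\]
For $e=1$ we get $\bL^{+}=\bL$, so $\bL$ is the only simple transitive birepresentation with its apex. This recovers the main result of \cite{MMZ2}.

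The bicategory classified in \cite{St1} is obtained by taking for $B$ the algebra $A_{n}$ of \cite[Section~4]{St1}, attached to a star with $n$ leaves, and for $e$ the idempotent of the central vertex. Then $eBe\cong\Bbbk[c]/(c^{2})$, and $eB\cong eBe\oplus\Bbbk^{n}$ as an $eBe$-module. Thus $\bL^{+}$ is obtained from $\bL$ by adding one morphism $Be_{i}\to Be_{j}$, up to scalars, for each ordered pair of distinct leaves. An intermediate category is a choice of such pairs which is closed under composition.

The birepresentations constructed in \cite{St1} correspond to the symmetric choices, that is, to set partitions. For $n\geq2$ there are other choices: one may add $Be_{1}\to Be_{2}$ without its inverse. So the list conjectured in \cite{Zi} and stated in \cite[Theorem~5.10]{St1} is not exhaustive. The discrepancy arises in \cite[Proposition~4.3]{St1}, where the functor $\Sigma$ need not be full between objects belonging to different leaves.
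\end{example}

\end{document}
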